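\documentclass[a4paper,12pt]{article}
\title{Probabilistic identities of finite rings are coset identities modulo a nilpotent ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\fA{\mathfrak{A}}
\def\fJ{\mathfrak{J}}
\def\fL{\mathfrak{L}}
\def\fZ{\mathfrak{Z}}

\begin{document}
\maketitle

\begin{abstract}
A noncommutative polynomial $f$ is a probabilistic identity of a finite ring $R$ if it vanishes on a proportion at least $\e$ of all tuples. It is a coset identity if it vanishes whenever the variables lie in prescribed cosets of an ideal of small index. We prove that every probabilistic identity becomes a coset identity after factoring out a nilpotent ideal. The index is bounded in terms of $f$ and $\e$, and the nilpotency class is bounded in terms of $f$ alone. This is an analogue, for all finite rings and all identities, of P. M. Neumann's theorem on groups with many commuting pairs. Earlier results on rings treated particular identities, such as $xy$ and $xy-yx$, or gave no bound on the index. We also show that a finite associative or Lie ring with a probabilistic identity $f$ has an ideal of bounded index satisfying an explicit identity which does not depend on $\e$.
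\end{abstract}

\section{Introduction}

\subsection{Probabilistic identities and coset identities}

Suppose that an identity holds for a positive proportion of the tuples in a finite algebraic structure. One would like to explain this by an identity which holds without exception on a large part of the structure.

The model result is due to Neumann \cite{neumann}. If two random elements of a finite group commute with probability at least $\e$, then the group has a subgroup whose index and whose derived subgroup are bounded in terms of $\e$. In particular, some subgroup of bounded index is nilpotent of class at most $2$, however small $\e$ is. Eberhard and Shumyatsky \cite{ebshum} proved a corresponding theorem for the identity $[x,y,z]=1$, with class at most $4$. Whether an arbitrary probabilistic identity forces a group to satisfy an identity is a question of Larsen and Shalev \cite{lstits,shalev}. This paper is about the problem for rings, and makes no claim about groups.

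Unless they are called Lie rings, our rings are associative. They need not have a unit. A \emph{polynomial} is an element of $\Z\langle x_1,\dots,x_k\rangle$ with zero constant term.

\begin{definition}
Let $R$ be a finite ring and let $f$ be a polynomial in $k$ variables. We write $\P_R(f)$ for the proportion of tuples $a\in R^{\oplus k}$ with $f(a)=0$. We call $f$ a \emph{coset identity} of $R$ with respect to an ideal $J$ if it vanishes on $a+J^{\oplus k}$ for some $a\in R^{\oplus k}$.
\end{definition}

A coset identity satisfies $\P_R(f)\geq |R:J|^{-k}$, and the problem is to find a converse. Larsen and Shalev \cite{lsres} proved that if a homogeneous polynomial vanishes with probability at least $\e$ in all finite quotients of a residually finite algebra over a finite field, then it is a coset identity with respect to some ideal of finite index. That index depends on the algebra, so the result says nothing about an individual finite ring. Uniform theorems in the spirit of Neumann's were obtained by Shumyatsky and Vannacci \cite{shumvan} for two identities. If $\P_R(xy)\geq\e$, then $R$ has an ideal $D$ with $|R:D|$ and $|D^2|$ bounded in terms of $\e$. If $\P_R(xy-yx)\geq\e$, then $R$ has a Lie ideal $D$ with $|R:D|$ and $|[D,D]|$ bounded in terms of $\e$.

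These results leave open whether there is a uniform structure theorem for an arbitrary identity. Our main result provides one.

\begin{theorem} \label{structure}
For every polynomial $f$ in $k$ variables there is an integer $N=N(f)$, and for every $\e>0$ there is a constant $C=C(f,\e)$, such that the following holds. If $R$ is a finite ring with $\P_R(f)\geq\e$, then there are ideals $K\subset J$ of $R$ and a tuple $a\in R^{\oplus k}$ with
$$|R:J|\leq C,\qquad K^N=0\qquad\text{and}\qquad f(a+J^{\oplus k})\subset K.$$
\end{theorem}

The conclusion implies that $\P_{R/K}(f)\geq C^{-k}$. Thus the theorem describes the rings with a given probabilistic identity completely, up to a nilpotent ideal of fixed class.

\begin{remark}
The ideal $K$ cannot be omitted, and its size cannot be bounded. Let $R$ consist of the strictly upper triangular block matrices over $\F_2$ with blocks of sizes $1,n,1,n$. Denote the three superdiagonal blocks of $x\in R$ by $u(x),v(x),w(x)\in\F_2^n$. The corner block of $x_1x_2x_3$ is $(u(x_1)\cdot v(x_2))\,w(x_3)$ and its other blocks are zero, so $\P_R(x_1x_2x_3)\geq 1/2$. Now let the $x_i$ run over cosets of a subgroup of index $2^r$, where $2r<n$. Then $u(x_1)$, $v(x_2)$ and $w(x_3)$ run independently over affine subspaces of codimension at most $r$. The first two cannot be orthogonal, so $x_1x_2x_3$ takes at least $2^{n-r}$ values.
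\end{remark}

For multilinear polynomials no coset is needed.

\begin{corollary} \label{multilinear}
Let $f$ be multilinear. Every finite ring $R$ with $\P_R(f)\geq\e$ has an ideal $J$ of index at most $C(f,\e)$ such that the values of $f$ on $J$ generate an ideal whose $N(f)$th power is zero.
\end{corollary}

\emph{Proof of Corollary \ref{multilinear}.} Take $J$, $K$ and $a$ from Theorem \ref{structure}. For $y_1,\dots,y_k\in J$, the element $f(y_1,\dots,y_k)$ is the alternating sum of the elements $f(a_1+\omega_1y_1,\dots,a_k+\omega_ky_k)$ over $\omega\in\{0,1\}^k$. Hence it lies in $K$.

\subsection{Identities which do not depend on the probability}

Larsen and Shalev \cite{lspi} also studied a geometric version of the problem. They showed that an associative or Lie algebra over an algebraically closed field satisfies a polynomial identity, provided that some non-zero polynomial vanishes on a set of finite codimension. The identity they produce depends on the codimension, which plays the role of $\log(1/\e)$.

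Our second theorem gives an identity which is independent of $\e$, at the price of passing to an ideal of bounded index. This is why $N$ does not depend on $\e$ in Theorem \ref{structure}. The theorem applies to Lie rings too. We regard Lie polynomials as polynomials by putting $[x,y]=xy-yx$.

\begin{theorem} \label{fixed}
Let $f$ be a non-zero polynomial and let $c\neq0$ be the coefficient of one of its monomials of highest degree. There is a multilinear polynomial $f^*$, one of whose coefficients is $c$, with the following property. For every $\e>0$, every finite ring $R$ with $\P_R(f)\geq\e$ has an ideal of index at most $C'(f,\e)$ on which $f^*$ vanishes identically.

If $f$ is a Lie polynomial, then the same holds for finite Lie rings, with $f^*$ a Lie polynomial.
\end{theorem}

The polynomial $f^*$ and the number $N$ are explicit. The bounds $C$ and $C'$ come from compactness arguments, and we give no estimate for them.

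We rely on two substantial results, both stated in Section \ref{secmain}. The first is that a biased multilinear map has bounded partition rank. Over finite fields this goes back to Bhowmick and Lovett \cite{bhowlov}, with better bounds due to Janzer \cite{janzer1,janzer2} and Mili\'cevi\'c \cite{milicevic}. We use the extension to abelian groups by Eberhard and Sabatini \cite{ebsab}. The second is the theorem of Erman, Sam and Snowden \cite{ess} that a graded ultraproduct of polynomial rings is again a polynomial ring.

\section{The proofs of Theorems \ref{structure} and \ref{fixed}}

\subsection{Notation and two standard facts}

We write $[d]=\{1,\dots,d\}$. A quantity is \emph{bounded} if it is at most some function of $\e$ and the polynomial under discussion. Subgroups are additive subgroups. A subgroup $L$ of a ring or Lie ring $R$ is a \emph{Lie ideal} if $[L,R]\subset L$.

For each $z\in R$ the map $r\mapsto[r,z]$ is a derivation. Hence every multilinear polynomial $w$ (or Lie polynomial, if $R$ is a Lie ring) satisfies the Leibniz rule
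\begin{equation} \label{leibniz}
[w(r_1,\dots,r_n),z]=\sum_{i\leq n}w(r_1,\dots,[r_i,z],\dots,r_n).
\end{equation}

The first fact is due to Lewin \cite{lewin}.

\begin{lemma} \label{lewinlemma}
A subring $S$ of index $n$ in a ring $R$ contains an ideal of $R$ whose index is at most a function of $n$.
\end{lemma}

\begin{proof}
The set $S_1=\{s\in S:sR\subset S\}$ is a right ideal of $R$. It is the kernel of the left action of $S$ on the group $R/S$, so $|S:S_1|\leq n^n$. Likewise, $\{s\in S_1:Rs\subset S_1\}$ is the kernel of the right action of $S_1$ on $R/S_1$, and it is a two-sided ideal.
\end{proof}

\begin{lemma} \label{linearise}
Let $f$ have degree $d$ and let $c$ be as in Theorem \ref{fixed}. There is a multilinear polynomial $g$ of degree $d$, in which $x_1\cdots x_d$ has coefficient $c$, such that $\P_R(g)\geq\P_R(f)^{2^d}$ for every finite ring $R$. The same holds for Lie polynomials and Lie rings.
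\end{lemma}

\begin{proof}
For $a,h_1,\dots,h_d\in R^{\oplus k}$, the sum
$$\Delta(h_1,\dots,h_d)=\sum_{T\subset[d]}(-1)^{d-|T|}f\Big(a+\sum_{i\in T}h_i\Big)$$
is independent of $a$ and additive in each $h_i$. By $d$ applications of the Cauchy--Schwarz inequality, all its terms vanish simultaneously with probability at least $\P_R(f)^{2^d}$. Restricting one argument of $\Delta$ to a subgroup does not decrease the probability that $\Delta=0$, because the zeros in that argument form a subgroup once the other arguments are fixed. If $cx_{l_1}\cdots x_{l_d}$ is the chosen term of $f$, we obtain $g$ by restricting each $h_i$ to the $l_i$th summand of $R^{\oplus k}$.
\end{proof}

\subsection{The main lemma and the deduction of Theorem \ref{fixed}}

Consider polynomials in $x_1,\dots,x_d,y$ which are linear in every $x_j$. Let $\delta_j$ be the operator which substitutes $[x_j,y]$ for $x_j$. These operators commute. For $T\subset[d]$, put $\delta_T=\sum_{j\in T}\delta_j$. List the non-empty subsets of $[d]$ as $T_1,\dots,T_{2^d-1}$, in order of non-increasing size.

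\begin{lemma} \label{mainlemma}
Let $g$ be a multilinear polynomial of degree $d$, and define
$$h(x_1,\dots,x_d,y)=\Big(\prod_{t=1}^{2^d-1}\delta_{T_t}^{\,2^{t-1}}\Big)g.$$
Every finite ring $R$ with $\P_R(g)\geq\e$ has a subgroup $H$ of bounded index such that $h(x,y)=0$ for all $x\in R^{\oplus d}$ and all $y\in H$. The same holds for Lie polynomials and Lie rings.
\end{lemma}

We prove this in Section \ref{secmain} and assume it until then. Let $s$ be the degree of $h$ in $y$, and let $\tilde h(x;y_1,\dots,y_s)$ be the full linearisation of $h$ in $y$. As $\tilde h$ is an iterated difference of $h$, it vanishes whenever all the $y_i$ lie in $H$.

We first replace $H$ by a Lie ideal. This step is in the spirit of the theorem of Khukhro and Makarenko \cite{khumak} on characteristic subgroups satisfying multilinear identities.

\begin{lemma} \label{lieideal}
Let $R$ be a ring or a Lie ring. Suppose that $\tilde h(x;y_1,\dots,y_s)=0$ for all $x\in R^{\oplus d}$ and all $y_i$ in a subgroup of index at most $r$. Then the same is true for all $y_i$ in some Lie ideal whose index is at most a function of $r$ and $\tilde h$.
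\end{lemma}

\begin{proof}
Suppose not. Choose rings $R_n$ which satisfy the hypothesis but have no such Lie ideal of index at most $n$, and let $\mathbf R$ be their ultraproduct along a non-principal ultrafilter. Let $\cU$ be the family of subgroups of finite index in $\mathbf R$ which are ultraproducts of subgroups. It is closed under finite intersections, and it contains every subgroup which contains one of its members.

We construct Lie ideals $L_1,\dots,L_s\in\cU$ such that for every $0\leq i\leq s$ there is some $U\in\cU$ with
\begin{equation} \label{partial}
\tilde h(\mathbf R^{\oplus d};L_1,\dots,L_i,U,\dots,U)=0.
\end{equation}
The case $i=0$ is the hypothesis. Assume that (\ref{partial}) holds for $i-1$. Let $L_i$ consist of those $y$ for which $\tilde h(\mathbf R^{\oplus d};L_1,\dots,L_{i-1},y,U_y,\dots,U_y)=0$ for some $U_y\in\cU$. This is a subgroup containing $U$, so $L_i\in\cU$. Intersecting $U$ with the groups $U_y$, for $y$ in a transversal of $U$ in $L_i$, we get (\ref{partial}) for $i$.

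To see that $L_i$ is a Lie ideal, take $y\in L_i$ and $z\in\mathbf R$. The group $U'=\{u\in U_y:[u,z]\in U_y\}$ belongs to $\cU$. Apply (\ref{leibniz}) to $\tilde h(x;l_1,\dots,l_{i-1},y,u_{i+1},\dots,u_s)$, where $l_j\in L_j$ and $u_j\in U'$. Every term other than the one containing $[y,z]$ is zero, so that term is zero too. Thus $[y,z]\in L_i$.

Now $L_1\cap\dots\cap L_s$ gives, for almost all $n$, a suitable Lie ideal of $R_n$ of one fixed index. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $g$ from Lemma \ref{linearise}, and form $h$ and $\tilde h$. We first check that $c$ is a coefficient of $h$. Identify the monomial $y^{e_0}x_1y^{e_1}\cdots x_dy^{e_d}$ with the commutative monomial $\tau_0^{e_0}\cdots\tau_d^{e_d}$. Then $\delta_T$ becomes multiplication by $\sum_{j\in T}(\tau_j-\tau_{j-1})$. In the lexicographic order with $\tau_d>\dots>\tau_0$, this form has leading term $\tau_{\max T}$. So the part of $h$ in which $x_1,\dots,x_d$ appear in their natural order has leading coefficient $c$. It follows that $c$ is also a coefficient of $\tilde h$.

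By Lemmas \ref{linearise}, \ref{mainlemma} and \ref{lieideal}, there is a Lie ideal $L$ of bounded index such that $\tilde h$ vanishes whenever all the $y_i$ lie in $L$. For Lie rings we take $f^*=\tilde h$ and we are done.

For associative rings we take
$$f^*=\tilde h(x_1,\dots,x_d;[y_1,y_1'],\dots,[y_s,y_s']),$$
which again has $c$ as a coefficient. It vanishes on the group $S=\{z\in R:[z,R]\subset L\}$, which contains $L$. As in Herstein's work on Lie ideals \cite{herstein}, the identity $[zz',r]=[z,z'r]+[z',rz]$ shows that $S$ is a subring. Lemma \ref{lewinlemma} supplies the required ideal.
\end{proof}

\subsection{Triangular arrays and the deduction of Theorem \ref{structure}}

In this subsection $f$ is a non-zero polynomial of degree $d$ in $k$ variables. We shall show that a long product of values of $f$ is zero if those values occur on the diagonal of a certain kind of array. We then construct such arrays with a prescribed diagonal.

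For an ideal $I$ of $R$, the ring $\Z\oplus I$ obtained by adjoining a unit acts on $I^{\oplus k}$ by left multiplication.

\begin{definition}
A \emph{triangular array of size $n$ over $I$} is a family of tuples
$$t_{ij}=a+x_i+b_j+u_jv_i\qquad(i,j\in[n]),$$
where $a\in R^{\oplus k}$, $x_i,b_j,v_i\in I^{\oplus k}$ and $u_j\in\Z\oplus I$, such that $f(t_{ij})=0$ whenever $i<j$. Its \emph{diagonal products} are the elements $f(t_{11})z_1f(t_{22})z_2\cdots f(t_{nn})z_n$ with $z_1,\dots,z_n\in I$.
\end{definition}

The next lemma uses Regev's exponential bound for the codimensions of a ring with a polynomial identity \cite{regev}. We repeat Latyshev's proof of that bound \cite{latyshev} in order to keep track of torsion.

\begin{lemma} \label{diagonal}
For every $D$ there are integers $n\geq2$ and $e$, depending only on $k$, $d$ and $D$, with the following property. Suppose that $I$ satisfies a multilinear identity of degree at most $D$ which has $c$ as a coefficient. Then $c^ew=0$ for every diagonal product $w$ of a triangular array of size $n$ over $I$.
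\end{lemma}

\begin{proof}
Let the identity have degree $D'\leq D$. Consider a product $\xi_{\rho(1)}\cdots\xi_{\rho(\ell)}$ of distinct variables ranging over $I$, where $\rho$ is a permutation of $[\ell]$. If $\rho$ has a decreasing subsequence of length $D'$, cut the product just before each term of that subsequence. Any non-trivial rearrangement of the last $D'$ pieces is lexicographically smaller. Hence $c$ times our product is an integer combination of smaller products.

By induction, $c^{\ell!}$ times any such product is an integer combination of those with no decreasing subsequence of length $D'$. The corresponding permutations are unions of fewer than $D$ increasing subsequences. Each is therefore determined by a colouring of the positions and a colouring of the values with $D$ colours, so there are at most $D^{2\ell}$ of them.

Fix $a$. For each permutation $\sigma$ of $[n]$, consider
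$$W_\sigma=\prod_{i=1}^n\Big(f\big(a+x_i+b_{\sigma(i)}+u_{\sigma(i)}v_i\big)\,z_i\Big)$$
as a function of all the $x_i,b_j,u_j,v_i,z_i$. Writing $u_j=m_j+u_j'$ with $m_j\in\Z$ and $u'_j\in I$, we have $n$ integer variables and $(3k+2)n$ variables ranging over $I$.

Expand $W_\sigma$. Each term is an integer multiple of a monomial of degree at most $dn$ in the $m_j$, times a word which ends in $z_n$. In this word, attach every maximal run of entries of $a$ to the variable that follows it. The runs have length at most $d$. So the word becomes a product of at most $\ell_0=(2d+1)n$ letters, each taking its values in $I$, from an alphabet of size at most $An$, where $A=(3k+2)(k+1)^d$.

There are at most $2^{(d+1)n}$ monomials in the $m_j$ and at most $2^{An+\ell_0}$ multisets of letters. Put $e=\ell_0!$. By the first part of the proof, all the functions $c^eW_\sigma$ are integer combinations of a common list of at most
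$$2^{(d+1)n}\,2^{An+\ell_0}\,D^{2\ell_0}$$
functions. This bound is exponential in $n$, so we can choose $n$ for which it is less than $n!$. Then there are integers $\gamma_\sigma$ with greatest common divisor $1$ such that $\sum_\sigma\gamma_\sigma c^eW_\sigma$ is identically zero.

Now take a triangular array with this $a$, a diagonal product $w$ and a permutation $\tau$. Substitute the data of the array, but put $(b_{\tau^{-1}(j)},u_{\tau^{-1}(j)})$ in place of $(b_j,u_j)$. Then $W_\sigma$ takes the value $\prod_i\big(f(t_{i,\tau^{-1}\sigma(i)})z_i\big)$. If $\sigma\neq\tau$, then $i<\tau^{-1}\sigma(i)$ for some $i$, and the value is zero. Hence $\gamma_\tau c^ew=0$. This holds for every $\tau$, so $c^ew=0$.
\end{proof}

\begin{lemma} \label{notorsion}
There is an integer $n_1=n_1(f)\geq2$ such that every finite ring $R$ with $\P_R(f)\geq\e$ has an ideal $I$ of bounded index over which all diagonal products of triangular arrays of size $n_1$ are zero.
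\end{lemma}

\begin{proof}
Let $c$ and $f^*$ be as in Theorem \ref{fixed}. For each prime $p$ dividing $c$, obtain $f_p$ from $f$ by deleting the terms whose coefficients are divisible by $p$. Then $\P_{R/pR}(f_p)\geq\e$. If $f_p\neq0$, then $f_p^*$ has a coefficient prime to $p$.

Apply Theorem \ref{fixed} to $R$ and to these rings $R/pR$, and intersect the resulting ideals of $R$. We obtain an ideal $I$ of bounded index on which $f^*$ vanishes, and on which $f_p^*$ takes values in $pR$ whenever $f_p\neq0$. Let $D$ be the largest degree of these identities, and take $n$ and $e$ from Lemma \ref{diagonal}. They depend only on $f$.

Let $w$ be a diagonal product of a triangular array of size $n$ over $I$. Then $c^ew=0$. Also $w\in pR$ for every prime $p$ dividing $c$: this is clear if $f_p=0$, and otherwise it follows from Lemma \ref{diagonal} applied in $R/pR$.

Write $|c|^e=p_1\cdots p_r$ as a product of primes and put $n_1=(r+1)n$. By splitting $[n_1]$ into intervals, we can write any diagonal product for size $n_1$ as $w_0w_1\cdots w_r$, where each $w_i$ is a diagonal product for size $n$. Since $c^ew_0=0$ and $w_i\in p_iR$ for $i\geq1$, this product is zero.
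\end{proof}

The arrays are found by a Fourier-analytic density increment argument of the usual kind (compare \cite{meshulam}), carried out on submodules.

\begin{lemma} \label{findarray}
Let $R$ be a finite ring with $\P_R(f)\geq\e$, let $I$ be an ideal and let $n\geq2$. There is a left $I$-submodule $M\subset I^{\oplus k}$, whose index is at most a function of $n$ and $\e$, and a zero $a$ of $f$, such that any $n$ elements of $a+M$ form the diagonal of a triangular array over $I$.
\end{lemma}

\begin{proof}
The action of $\Z\oplus I$ factors through the finite ring $Q=(\Z/|R|\Z)\oplus I$. Choose $\eta>0$ with $\binom n2\eta^{1/4}<\e^{\binom n2}$, and let $Z$ be the zero set of $f$.

Suppose that $Z$ has density $\mu\geq\e$ in a coset $a+M$ of a submodule. This holds for some coset of $M=I^{\oplus k}$. Define $F:M\to[-1,1]$ by $F(w)=1_Z(a+w)-\mu$. For a character $\lambda$ of $M$, let $\widehat F(\lambda)=\E_wF(w)\overline{\lambda(w)}$. The characters $w\mapsto\lambda(uw)$ with $u\in Q$ form a group, whose order we denote by $o(\lambda)$. Their common kernel $M_\lambda$ is a submodule of index $o(\lambda)$, and
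$$\E_{u\in Q,\,v\in M}\,\lambda(uv)=1/o(\lambda).$$

If $|\widehat F(\lambda)|^2>\eta\,o(\lambda)$ for some $\lambda$, then $o(\lambda)<1/\eta$ and $|\widehat F(\lambda)|>\sqrt\eta$. As $F$ has mean zero and $\lambda$ is constant on the cosets of $M_\lambda$, the mean of $F$ on one of these cosets is at least $\sqrt\eta/2$. We pass to that coset and repeat. After at most $2/\sqrt\eta$ steps we have $|\widehat F(\lambda)|^2\leq\eta\,o(\lambda)$ for all $\lambda$. We may choose the representative $a$ in $Z$.

Consider the function $B((x,v),(b,u))=F(x+b+uv)$ on $(M\times M)\times(M\times Q)$. Expanding in characters gives
\begin{align*}
\E\prod_{i,j\in\{1,2\}}B\big((x_i,v_i),(b_j,u_j)\big)&=\sum_\lambda|\widehat F(\lambda)|^4\,\E\,\lambda\big((u_1-u_2)(v_1-v_2)\big)\\
&=\sum_\lambda\frac{|\widehat F(\lambda)|^4}{o(\lambda)}\leq\eta.
\end{align*}
Two applications of the Cauchy--Schwarz inequality now show that
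\begin{equation} \label{cut}
\big|\E\,F(x+b+uv)\,\alpha(x,v)\,\beta(b,u)\big|\leq\eta^{1/4}
\end{equation}
for all functions $\alpha,\beta$ with values in $[-1,1]$.

Let $y_1,\dots,y_n\in M$. Choose $\omega_i=(b_i,u_i,v_i)\in M\times Q\times M$ independently and uniformly, and put $x_i=y_i-b_i-u_iv_i$. Then $t_{ij}=a+x_i+b_j+u_jv_i$ satisfies $t_{ii}=a+y_i$. The pair $(x_i,v_i)$ is a function of $\omega_i$ and is uniform on $M\times M$.

In $\E\prod_{i<j}1_Z(t_{ij})$, replace the factors by $\mu$ one at a time. When we treat the pair $(i,j)$, no other factor depends on both $\omega_i$ and $\omega_j$. So, after conditioning on the remaining $\omega_l$, the error is at most $\eta^{1/4}$ by (\ref{cut}). The array is therefore triangular with probability at least $\mu^{\binom n2}-\binom n2\eta^{1/4}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We may assume that $f\neq0$. Take $n_1$ and $I$ from Lemma \ref{notorsion}, and apply Lemma \ref{findarray} with $n=n_1$. Then
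\begin{equation} \label{product}
f(t_1)z_1\cdots f(t_{n_1})z_{n_1}=0\qquad\text{for all }t_i\in a+M\text{ and }z_i\in I.
\end{equation}
Let $S$ be the set of $r\in I$ such that, for each $l\in[k]$, the tuple with $r$ in position $l$ and zeros elsewhere lies in $M$. This is a left ideal of $I$, hence a subring of $R$. It has bounded index, and $S^{\oplus k}\subset M$. By Lemma \ref{lewinlemma}, it contains an ideal $J$ of $R$ of bounded index.

Let $K$ be the ideal generated by $f(a+J^{\oplus k})$. Since $f(a)=0$, we have $K\subset J\subset I$. In a product of $2n_1$ elements of $K$, write each factor in an odd position in terms of values of $f$, and regard each factor in an even position as an element of $I$. By (\ref{product}), the product is zero. So we may take $N=2n_1$.
\end{proof}

\subsection{The proof of Lemma \ref{mainlemma}} \label{secmain}

The idea is as follows. Since $g$ vanishes often, it is a short sum of terms, each with a scalar factor depending on a set $T$ of the variables. The Leibniz rule moves a derivation from the scalar factor to the other factor. This gives two ways of splitting the same map, and it forces a finer splitting. (For tensors over a field, the principle that two splittings force their common refinement was established by Karam \cite{karam}.) In this way a power of $\delta_T$ removes the terms belonging to $T$. As in \cite{janzer1}, the sets $T$ are treated one at a time, in an order compatible with inclusion.

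\begin{theorem}[Eberhard and Sabatini \cite{ebsab}] \label{biasrank}
Let $A_0,\dots,A_d$ be finite abelian groups and let $\phi:A_0\times\dots\times A_d\to\mathbb R/\Z$ be additive in each argument, with $\E\exp(2\pi i\phi)\geq\e$. Then $\phi$ is a sum of $O_{d,\e}(1)$ maps of the form
$$\alpha(x_j:j\in T)\,\beta(x_j:j\notin T)/q.$$
Here $q=O_{d,\e}(1)$ is a prime power, $T$ is a non-empty subset of $[d]$, and $\alpha,\beta$ take values in $\Z/q\Z$ and are additive in each argument. Both $q$ and $T$ may vary from term to term.
\end{theorem}

Fix a non-principal ultrafilter on the positive integers. The \emph{graded ultraproduct} of a sequence of commutative polynomial rings consists of the sequences of polynomials of uniformly bounded degree, two sequences being identified if they agree almost everywhere.

\begin{theorem}[Erman, Sam and Snowden \cite{ess}] \label{bigring}
The graded ultraproduct of copies of $\F_p[\xi_1,\xi_2,\dots]$ is a polynomial ring over $\F_p$ on a set of homogeneous elements of positive degree.
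\end{theorem}

We need a version with several gradings and with coefficients modulo a prime power.

\begin{lemma} \label{free}
Let $m>1$ be a power of a prime $p$. For each $n$, let $\cP_n$ be a commutative polynomial ring over $\Z/m\Z$ in finitely many variables, divided into a fixed number of blocks. Then the graded ultraproduct $\cP$ of the $\cP_n$ is a polynomial ring over $\Z/m\Z$ on a set $\cE$ of elements which have positive degree and are homogeneous in each block.
\end{lemma}

\begin{proof}
Add a block of countably many dummy variables. This is harmless, since at the end we can keep only the generators of degree zero in that block. Now $\bar\cP=\cP/p\cP$ is the ring in Theorem \ref{bigring}. In a graded polynomial ring over a field, any homogeneous lift of a basis of $\bar\cP_+/\bar\cP_+^2$ is a free generating set, where $\bar\cP_+$ is the part of positive degree. So we can choose the free generators of $\bar\cP$ to be homogeneous in each block. Let $\cE$ be a set of lifts to $\cP$ with the same degrees.

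Since $p$ is nilpotent, $\cE$ generates $\cP$. Any non-trivial relation has the form $p^tG(\cE)=0$, where $p^t<m$ and $G$ is non-zero modulo $p$. An element of $\cP$ annihilated by $p^t$ lies in $p\cP$, so $G$ would be a relation in $\bar\cP$. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
The argument is the same for rings and for Lie rings. Let $\widehat R=\mathrm{Hom}(R,\mathbb R/\Z)$ and put $\phi(\chi,x)=\chi(g(x))$. Then $\E\exp(2\pi i\phi)=\P_R(g)\geq\e$, so Theorem \ref{biasrank} applies. In particular, some bounded positive integer annihilates all values of $g$.

The ring $R$ is the direct sum of its primary components, and $g$ vanishes with probability at least $\e$ on each of them. It vanishes identically on those belonging to primes which do not divide that integer. Hence it suffices to treat rings whose order is a power of a fixed prime $p$.

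Suppose that the lemma fails. Then there are such rings $R_n$ with $\P_{R_n}(g)\geq\e$ in which no subgroup of index at most $n$ has the required property. Fix a power $m>1$ of $p$ which is a multiple of every $q$ occurring in a non-zero term of the decompositions from Theorem \ref{biasrank}.

\smallskip

\noindent\emph{Passing to a polynomial ring.} Choose free $\Z/m\Z$-modules $V_n$ and $V_n'$ of finite rank, with surjections onto $R_n/mR_n$ and $\widehat R_n/m\widehat R_n$. Identifying $\frac1m\Z/\Z$ with $\Z/m\Z$, we regard $\phi$ as a multilinear form on $V_n'\times V_n^d$. Since the modules are free, the factors $\alpha$ and $\beta$ lift to multilinear forms with values in $\Z/m\Z$.

Lift the bracket of $R_n/mR_n$ to an alternating bilinear map $V_n\times V_n\to V_n$, still written $[\cdot,\cdot]$. For $\chi\in\widehat R_n$ and $z\in R_n$, define $\chi\cdot z$ by $(\chi\cdot z)(r)=-\chi([r,z])$. Lift this to a bilinear map $V_n'\times V_n\to V_n'$.

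Let $\cP_n$ be the commutative polynomial ring over $\Z/m\Z$ in the coordinates of $\chi\in V_n'$ and of $x_1,\dots,x_d,y,z\in V_n$. These are $d+3$ blocks of variables. Take $\cP$ and $\cE$ from Lemma \ref{free}. From now on a \emph{generator} is an element of $\cE$, and a \emph{monomial} is a product of generators. The forms $\phi$ define an element of $\cP$, which we also call $\phi$.

We use three kinds of operators, defined on each $\cP_n$ and hence on $\cP$.
\begin{enumerate}[label=(\roman*)]
\item The derivation $\delta_j$ sends $x_j$ to $[x_j,y]$, coordinate by coordinate, and sends the other blocks to zero. As before, $\delta_T=\sum_{j\in T}\delta_j$.
\item The derivation $\partial$ is given by $\chi\mapsto\chi\cdot z$, $x_j\mapsto[x_j,z]$, $y\mapsto[y,z]$ and $z\mapsto0$.
\item The ring homomorphism $\pi$ substitutes $y$ for $z$.
\end{enumerate}
Since the bracket is alternating, the coordinates of $[y,y]$ are zero as polynomials. Therefore
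\begin{equation} \label{specialise}
\pi(\partial e)=\delta_Te\qquad\text{if $e$ involves only $y$ and the $x_j$ with $j\in T$.}
\end{equation}

Call $F\in\cP$ \emph{admissible} if $F=G(\delta_1,\dots,\delta_d)\phi$ for a homogeneous commutative polynomial $G$ with integer coefficients. Such an $F$ has degree $1$ in $\chi$ and in each $x_j$, and degree $0$ in $z$. We also have
\begin{equation} \label{invariant}
\partial F=0.
\end{equation}
To see this, we may assume that $G$ is a product of its variables. Then $F$ is obtained by setting $y_1=\dots=y_s=y$ in a multilinear form $\chi(w(x,y_1,\dots,y_s))$, where $w$ is $g$ evaluated at iterated commutators. Let $z$ act on each argument of this form in turn, including $\chi$, and add up the results. By (\ref{leibniz}), the sum vanishes at every point. As it is multilinear, it is the zero polynomial. Setting all the $y_i$ equal to $y$ gives (\ref{invariant}).

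\smallskip

\noindent\emph{Some ideals.} For $T\subset[d]$, say that an element of $\cP$ has \emph{type $T$} if it has degree $1$ in $x_j$ for $j\in T$, and degree $0$ in $\chi$ and in the other $x_j$. There is no condition on $y$ and $z$. The operators above preserve types.

For $1\leq t\leq2^d$, let $\fJ_t$ be the ideal generated by the generators of types $T_t,\dots,T_{2^d-1}$, so that $\fJ_{2^d}=0$. This list of sets is closed under taking non-empty subsets. Hence $\fJ_t$ contains every element whose type is in the list, and it is stable under $\delta_j$, $\partial$ and $\pi$. Theorem \ref{biasrank} says that $\phi\in\fJ_1$.

Let $\fL$ be the ideal generated by the linear forms in $y$, or equivalently by the generators which are linear forms in $y$. It is stable under $\delta_j$ and $\pi$. Let $\fZ$ be the ideal generated by the generators of type $\emptyset$ which have degree $1$ in $z$.

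Now fix $t<2^d$, and write $T=T_t$ and $\fJ=\fJ_{t+1}$. Let $\fA_\sigma$ be the ideal generated by the generators of type $T$ which have degree $0$ in $z$ and degree at most $\sigma$ in $y$. In particular, $\fA_{-1}=0$.

\smallskip

\noindent\emph{Claim.} Let $\sigma\geq0$. If $F$ is admissible and $F\in\fJ+\fL+\fA_\sigma$, then $\delta_TF\in\fJ+\fL+\fA_{\sigma-1}$.

\smallskip

\noindent\emph{Proof of Claim.} Grouping the monomials of $F$, write
$$F=\sum_ie_iG_i+\sum_l\lambda_lH_l+F'.$$
Here the $e_i$ are among the generators defining $\fA_\sigma$, the $\lambda_l$ are linear forms in $y$, and $F'\in\fJ$. The $G_i$ involve neither $z$ nor any $x_j$ with $j\in T$. Each $\partial\lambda_l$ has type $\emptyset$ and degree $1$ in $z$, so it lies in $\fZ$. Thus (\ref{invariant}) gives
\begin{equation} \label{twoways}
\sum_i(\partial e_i)G_i\in\fJ+\fL+\fA_\sigma+\fZ.
\end{equation}

The element $\partial e_i$ has type $T$, degree $1$ in $z$ and degree at most $\sigma$ in $y$. Each of its monomials either contains a generator of type $T$, or contains a generator whose type is a non-empty proper subset of $T$. In the second case the monomial lies in $\fJ$. So we can write
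$$\partial e_i\equiv P_i+P_i'\pmod{\fJ},$$
where $P_i$ collects the monomials whose generator of type $T$ involves $z$, and $P_i'$ collects those whose generator of type $T$ does not. Then $P_i'\in\fZ$. By (\ref{twoways}), the element $P=\sum_iP_iG_i$ lies in $\fJ+\fL+\fA_\sigma+\fZ$.

This ideal is generated by a subset of $\cE$, so every monomial occurring in $P$ contains a member of that subset. But every such monomial has degree $1$ in $z$ and in each $x_j$ with $j\in T$, and all of these degrees are carried by a single generator. It therefore contains none of the generators defining $\fA_\sigma$ or $\fZ$. We conclude that $P\in\fJ+\fL$, and hence that $\pi(P)\in\fJ+\fL$.

Next consider a monomial of $P_i'$. It contains a generator $e$ of type $T$ which does not involve $z$, and a generator $e'$ of type $\emptyset$ which has degree $1$ in $z$. If $e'$ does not involve $y$, then $\pi(e')\in\fL$. If it does, then $e$ has degree at most $\sigma-1$ in $y$, so $\pi(e)=e\in\fA_{\sigma-1}$. Hence $\pi(P_i')\in\fL+\fA_{\sigma-1}$.

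Finally, $\delta_TG_i=0$ and $\pi(G_i)=G_i$. Using (\ref{specialise}) and working modulo $\fJ+\fL$, we get
$$\delta_TF\equiv\sum_i(\delta_Te_i)G_i\equiv\pi(P)+\sum_i\pi(P_i')G_i.$$
The right-hand side lies in $\fJ+\fL+\fA_{\sigma-1}$, which proves the claim.

\smallskip

Put $F_1=\phi$ and $F_{t+1}=\delta_{T_t}^{\,2^{t-1}}F_t$. We show by induction that $F_t\in\fJ_t+\fL$. We know this for $t=1$. The element $F_t$ has degree $\sigma=2^{t-1}-1$ in $y$ and does not involve $z$. So if it lies in $\fJ_t+\fL$, then it lies in $\fJ_{t+1}+\fL+\fA_\sigma$. Applying the Claim $\sigma+1=2^{t-1}$ times gives $F_{t+1}\in\fJ_{t+1}+\fL$.

Thus $F_{2^d}\in\fL$. In other words, $F_{2^d}=\sum_{l\leq r}\lambda_lH_l$ for some finite $r$ and some linear forms $\lambda_l$ in $y$. This equation holds in $\cP_n$ for almost all $n$, and there the value of $F_{2^d}$ at a point is $\chi(h(x,y))$.

Project the common kernel of the $\lambda_l$ from $V_n$ to $R_n/mR_n$, and let $H$ be the preimage in $R_n$ of the result. Then $|R_n:H|\leq m^r$, and $\chi(h(x,y))=0$ for all $\chi\in\widehat R_n$, all $x\in R_n^{\oplus d}$ and all $y\in H$. Since characters separate points, $H$ has the property required in the lemma. For $n\geq m^r$ this contradicts the choice of $R_n$.
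\end{proof}

\end{document}
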